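# Exponential Convergence of Pseudopotential Plane-wave Band Energies and the Limiting Rate for YBa₂Cu₃O₇

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that plane-wave band energies, computed through a transformation acting only inside the atomic spheres, converge exponentially to the all-electron band energies of a crystal with Coulomb nuclei. Let $q^2$ be the cutoff and $a$ the smallest sphere radius. Under an explicit analyticity condition on the potential, the error is $O(e^{-2\sigma q})$ for every $\sigma<a$, uniformly over the Brillouin zone and without ghost states. An exactly norm-conserving transformation attains the same exponent on any finite $k$ mesh, and a smaller explicit exponent over the whole zone. We also prove a lower bound for every method that uses plane waves between the spheres, including (F)LAPW. For the geometry of YBa₂Cu₃O₇ the two bounds place the best possible exponent between 1.45 and 1.50 bohr. The work is analytical, and no numerical calculation is reported.

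## I. Introduction

The cuprate superconductors are a severe test for the plane-wave basis, because their O $2p$ and Cu $3d$ states are strongly localized. Kim and Ihm [1] calculated the bands of YBa₂Cu₃O₇ with Troullier–Martins pseudopotentials [2], a cutoff of 72.25 Ry and 147 $k$ points. From a comparison with published results they concluded that the method competes with the all-electron (F)LAPW and (F)LMTO methods. They also found that the topology of one Fermi sheet is sensitive to shifts of about 0.01 eV. It therefore matters how fast the error relative to the all-electron problem can be made to vanish.

Optimized norm-conserving potentials [3,4], ultrasoft potentials [5] and the projector augmented-wave (PAW) method [6] now agree closely with all-electron codes in numerical benchmarks [7]. Much less has been proved.

- For Troullier–Martins potentials, the known convergence rate is algebraic, and the limit is the pseudopotential problem [8].
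- Exponential convergence is known for potentials analytic in a strip [9], which excludes nuclei.
- The variational PAW method keeps the nuclei and has no modeling error, but its proved rates are algebraic [10].
- For augmented plane waves the error has been bounded by inverse powers of the cutoff [11]. Exponential convergence in $R_{\rm MT}K_{\max}$ is a numerical observation [12].

In this paper, we prove exponential convergence to the all-electron bands and bound the best possible exponent from both sides. The conclusion of Ref. [1] then takes a precise form: up to the small gap between our two bounds, no method with interstitial plane waves has a better exponent than a norm-conserving one on a given $k$ mesh. To our knowledge neither bound was known.

We use the variational form of PAW from Ref. [10] and its unitary version from Ref. [13]. Relating approximation rates to a plurisubharmonic function goes back to Siciak [14], and using $\bar\partial$ estimates [15] for this purpose is a standard device. Fourier extension [16] is a one-dimensional relative of our approximation problem. The window functions are those of Kaiser and Lewitt [17], and closely related windows are used in Ewald summation [18].

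## II. Computational method

We use Rydberg units. The Hamiltonian is $H=-\Delta+V$, with $V$ real and periodic and $|V|\le C(1+1/d)$, where $d(x)$ is the distance to the nearest nucleus. No shape approximation is made. The bands $E_n(k)$ include the core bands. We fix $E_0$ with $H\ge -E_0$ and consider all energies up to $E_0$.

The nuclei $R$ are the centers of disjoint closed spheres of radii $a_R$, and $a=\min a_R$. When one nucleus is discussed we put it at the origin and write $B_r$ for the ball of radius $r$. Complex positions are $z=x+iy$. Our hypothesis is:

**(A)** For some $A>0$ and $0\le\rho<a$, $V$ continues holomorphically to $|y|<\min(A,\,d(x)-\rho)$.

A potential that is real-analytic away from the nuclei satisfies (A) for every $\rho>0$ and some $A$. The periodic Coulomb potential satisfies it with $\rho=0$ and any $A$. So does a superposition of screened atoms built from terms $r^{j-1}e^{-\mu r}$, plus any finite Fourier series. We put
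$$\sigma_0=\min(A,\,a-\rho).$$

Let $\mathcal P_q(k)$ be the span of the plane waves with $|k+G|\le q$. For a Bloch function $\phi$, let $\ell_q(\phi)$ be its $H^1$ distance from $\mathcal P_q(k)$ on a unit cell. Its square is essentially the residual kinetic energy of Ref. [3].

A *pseudization* is a periodic, $k$-independent operator
$$\mathcal T=1+\sum_R K_R,$$
where $K_R$ maps $L^2(B(R,a))$ into $H^1_0(B(R,a))$ and has finite rank. The rank is the number of projectors.

The computed bands $E_n^q(k)$ are the Ritz values of $H$ on $\mathcal T\mathcal P_q(k)$. They solve the plane-wave eigenproblem for $\mathcal T^*H\mathcal T$ with overlap $\mathcal T^*\mathcal T$, any null vectors being discarded. If $\mathcal T$ is unitary, the overlap is the identity and every state keeps its norm in every sphere. We then call $\mathcal T$ *norm-conserving*.

Throughout, $q$ is large, constants are independent of $q$ and $k$, and $\|\cdot\|$ is the $L^2$ norm. We use two published theorems.

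*Hörmander* [15]. Let $\Omega\subset\mathbb C^3$ be pseudoconvex, $\varphi$ plurisubharmonic, and $g$ a $\bar\partial$-closed $(0,1)$-form. Then $\bar\partial v=g$ has a solution with
$$\int_\Omega|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\Omega|g|^2e^{-\varphi},$$
provided the right side is finite. We take the solution of least norm, which is linear in $g$.

*Zerner* [19]. A holomorphic solution of a linear equation continues across any non-characteristic $C^1$ boundary point near which the coefficients are holomorphic.

**Lemma 1.** *Let $D$ be 1-Lipschitz and $V$ holomorphic on $|y|<D(x)$. Every solution of $H\psi=E\psi$ on $\{D>0\}$ continues holomorphically to $|y|<D(x)$. On compact subsets it is bounded by a constant times a local $L^2$ norm on real space, uniformly for $|E|\le E_0$.*

*Proof.* Fix $x_0$ and $t<D(x_0)$, and let $g(x)=t-(\epsilon^2+|x-x_0|^2)^{1/2}$. The sets $|y|<\tau g(x)$, $0<\tau\le1$, are convex, and their closures lie in the domain of $V$. Since $\psi$ is real-analytic, it continues to these sets for small $\tau$, and across their real boundary points.

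At a boundary point with $y\ne0$, the complex normal is proportional to $\nu=\tau\nabla g+iy/|y|$. We have $\operatorname{Re}\,\nu\cdot\nu=\tau^2|\nabla g|^2-1<0$, so the point is non-characteristic. Zerner's theorem therefore lets $\tau$ increase to 1. Continuations from different centers agree, because each nonempty intersection is convex and contains real points.

The closed graph theorem gives the bound for a fixed equation. To make it uniform in $E$, apply the same argument in four variables to $\psi(x)\cosh(\sqrt E\,x_4)$. This function solves the $E$-independent equation $\Delta_4\Psi=V\Psi$. ∎

Around one nucleus, take $D(x)=\min(A,\,|x|-\rho,\,2a-\rho-|x|)$, which equals $\sigma_0$ at $|x|=a$. For a small $\eta>0$, let $X$ be the Hilbert space of functions in $H^1(B_a)$ with a square-integrable holomorphic continuation to $|y|<D(x)-\eta$. We also use the weaker norm
$$|\psi|_*=\|\psi\|_{H^1(B_a)}+\sup_{|y|\le D(x)-2\eta}|\psi|.$$
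By Lemma 1, normalized Bloch eigenfunctions with $E\le E_0$ are uniformly bounded in $X$.

The next lemma removes their high Fourier components by a change inside the spheres.

**Lemma 2.** *Let $0<\sigma<\sigma_0$ and $\sigma+\rho<b<a$, and let $\eta$ be small enough. There are linear maps $h:X\to H_0^1(B_a)$, depending on $q$ but not on $V$ or $k$, with*
$$\|h\psi\|_{H^1}\le q^Ce^{(b-\sigma)q}|\psi|_*. \tag{1}$$
*For every normalized Bloch eigenfunction with $E\le E_0$, the function $P=\psi-\sum_Rh_R\psi$ satisfies*
$$\ell_q(P)\le q^Ce^{-\sigma q}. \tag{2}$$
*Suppose also that $\rho=0$ and $b-\sigma<\min(\delta^2/2a,\ \kappa^2\sigma/2)$, where $\delta>0$ and $0<\kappa<1$. Then, as $q\to\infty$, $\ell_{\kappa q}(P)\to0$, and $P\to\psi$ in $L^2$ outside the balls $B(R,\delta)$.*

*Proof.* Choose $\sigma<\sigma'<s<\sigma_0$ with $\sigma'+\rho<b$.

*Step 1: separating the nuclei.* Let $\chi(x)$ be smooth, supported in $B_a$, and equal to 1 except in a thin outer shell on which $D>s$. In the tube $|y|<s$, solve $\bar\partial v_0=e^{z\cdot z}\psi\,\bar\partial\chi$ with $\varphi=0$. Put
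$$v=e^{-z\cdot z}v_0,\qquad \psi^{\rm s}=\chi\psi-v.$$
By interior regularity, $v$ and its gradient are bounded by $Ce^{-|x|^2/2}|\psi|_*$ for $|y|\le\sigma'$. The function $\psi^{\rm s}$ is holomorphic at the points of the tube where $\chi\psi$ is defined.

For a Bloch eigenfunction, the remainder
$$\psi-\sum_R\psi_R^{\rm s}=\Big(1-\sum_R\chi_R\Big)\psi+\sum_Rv_R \tag{3}$$
is a Bloch function. It is holomorphic in the whole tube, by Lemma 1 and the equation for $v$. Its Fourier coefficients are thus $O(e^{-\sigma'|k+G|})$.

*Step 2: the weight.* Define
$$u(z)=\max\big(|y|,\ |\operatorname{Im}\sqrt{z\cdot z-b^2}\,|\big).$$
The function $|\operatorname{Im}\sqrt t\,|$ is nonnegative, vanishes on $[0,\infty)$ and is harmonic elsewhere. It is therefore subharmonic, and $u$ is plurisubharmonic. Also, $u=0$ at real points with $|x|\ge b$.

Writing the square root as $\alpha+i\beta$, we have
$$\alpha^2-\beta^2=|x|^2-|y|^2-b^2,\qquad \alpha\beta=x\cdot y.$$
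If $|\beta|>|y|$, then $|\alpha|\le|x|$. Hence
$$u\le(b^2+|y|^2)^{1/2}. \tag{4}$$
If $u\le\sigma'$, then $|y|\le\sigma'$ and $|x|^2-|y|^2\ge b^2-\sigma'^2$. These give $|x|-|y|\ge b-\sigma'>\rho$. For small $\eta$, $\psi^{\rm s}$ is therefore holomorphic near $\{u\le\sigma'\}$, where it is bounded by $Ce^{-|x|^2/2}|\psi|_*$.

*Step 3: a band-limited approximation.* Let $\vartheta(t)$ be smooth, equal to 1 for $t\le\sigma$ and to 0 for $t\ge\sigma'$. The gradient of $u$ is bounded where $\sigma\le u\le\sigma'$. Solve $\bar\partial v'=\psi^{\rm s}\bar\partial\vartheta(u)$ on $\mathbb C^3$ with the weight
$$\varphi=2(q-16)u+32\,\theta(|y|)-4\log(1+|z|^2),\qquad \theta(t)=t-\log(1+t).$$
The Hessian of $\theta(|y|)$ is at least $(1+|y|)^{-2}$, so the Levi form of $32\theta$ is at least $4/(1+|z|^2)$. This dominates the last term, so $\varphi$ is plurisubharmonic.

The data are supported in $u\ge\sigma$, and $\theta(|y|)\le u$. Hence
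$$\int|v'|^2e^{-2qu}(1+|z|^2)^2\le Ce^{-2\sigma q}|\psi|_*^2. \tag{5}$$
The function $p=\vartheta(u)\psi^{\rm s}-v'$ is entire. By (4), (5) and the mean value inequality, $|p|\le C_qe^{q|y|}$. The Paley–Wiener theorem then shows that $\hat p$ is supported in $|\xi|\le q$.

Cauchy estimates on balls of radius $1/q$ give, for bounded $y$,
$$\|(1+|x|^2)\,p(\cdot+iy)\|_{H^1}\le q^Ce^{q(\sqrt{b^2+|y|^2}-\sigma)}|\psi|_*. \tag{6}$$

Let $\zeta\in C_c^\infty(B_a)$ equal 1 near $\overline{B_b}$, and set
$$h\psi=\zeta(\psi^{\rm s}-p).$$
Equation (6) gives (1). On real space, $\psi^{\rm s}-h\psi=p+(1-\zeta)v'$.

Within distance $1/q$ of the real support of $1-\zeta$, the function $v'$ is holomorphic and $u\le C/q$. Thus (5) gives
$$\|(1+|x|^2)(1-\zeta)v'\|_{H^1}\le q^Ce^{-\sigma q}|\psi|_*.$$
Since $(1+|x|^2)^{-2}$ is summable over the lattice, the Bloch sum of $(1-\zeta)v'$ obeys the same bound on a cell. The Bloch sum of $p$ lies in $\mathcal P_q(k)$. Together with (3), this proves (2).

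*Step 4: the last assertions.* Since $b^2-\delta^2<\sigma^2$, we have $u\le\sigma-\gamma$, for some $\gamma>0$, in a complex neighborhood of $\delta\le|x|\le a$. There $\psi^{\rm s}-p=v'$, which tends to zero by (5).

For $|\xi|\ge\kappa q$, shift the Fourier integral of $p$ to $y=-\kappa b\,\xi/|\xi|$. Equation (6) gives $|\hat p(\xi)|\le q^Ce^{q(b-\sigma-\kappa^2b/2)}$, which is exponentially small. The other two parts of $P$ were estimated above. ∎

We next show that few local functions describe all states at all $k$. Let $\mathcal S$ be the set of $\psi$ in the unit ball of $X$ that solve $H\psi=E\psi$ in $B_a$ for some $|E|\le E_0$. Let $H_D$ be the Dirichlet Hamiltonian of $B_a$. Fix $\mu$ such that $H_D+\mu\ge1$, with form norm equivalent to the $H^1$ norm.

**Lemma 3.** *For every $M$ there are $\psi_1,\dots,\psi_N\in\mathcal S$, with $N=O(q^3/\log q)$, such that every $\psi\in\mathcal S$ can be written as*
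$$\psi=\sum_ic_i\psi_i+e,\qquad |c_i|\le2,\quad |e|_*\le e^{-Mq}. \tag{7}$$

*Proof.* Let $\mathcal G=(H_D+\mu)^{-1}$. Let $\Pi$ project on the $O(q^{3/2})$ eigenvalues of $H_D+\mu$ below $q$, and put $\mathcal G'=\mathcal G(1-\Pi)$. The norm of $\mathcal G'$ on $H^1$ is $O(q^{-1/2})$.

Let $\psi_\partial$ solve $(H+\mu)\psi_\partial=0$ with the boundary values of $\psi$. Iterating $\psi=\psi_\partial+(E+\mu)\mathcal G\psi$ gives
$$\psi=(E+\mu)\mathcal G\Pi\psi+\sum_{j\ge0}(E+\mu)^j\mathcal G'^j\psi_\partial .$$
The boundary values are uniformly analytic, so their spherical harmonic coefficients decay exponentially in $l$. Truncate at $l=O(q)$ and $j=O(q/\log q)$. For any $M'$, this places $\mathcal S$ within $H^1$ distance $e^{-M'q}$ of a space $\mathcal Y$ of dimension $O(q^3/\log q)$.

Choose the $\psi_i$ so that their orthogonal projections on $\mathcal Y$ form a basis for the span of the projection of $\mathcal S$, with determinant at least half the supremum. Cramer's rule gives $|c_i|\le2$ with $e$ orthogonal to $\mathcal Y$. Hence
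$$\|e\|_{H^1}\le(2N+1)e^{-M'q},\qquad \|e\|_X\le2N+1.$$
The two-constants inequality on the connected domain $|y|<D-\eta$ gives $|e|_*\le C\|e\|_X^{1-\lambda}\|e\|_{H^1}^{\lambda}$ for a fixed $\lambda>0$. It remains to take $M'>M/\lambda$. ∎

Finally we need functions that are confined to a sphere and nearly band-limited. Let $w_0=I_0(Q\sqrt{c^2-|x|^2})$ on $B_c$, and $w_0=0$ outside. Its Fourier transform is [17]
$$\hat w_0(\xi)=(2\pi)^{3/2}c^3t^{-3/2}J_{3/2}(t),\qquad t=c\sqrt{|\xi|^2-Q^2},$$
which is bounded uniformly in $Q$ for $|\xi|\ge Q$.

Define the *window* $w$ as the convolution of $w_0/\int w_0$ with a fixed nonnegative smooth function of unit integral supported in $B_{c'}$. Since $e^t/[C(1+t)]\le I_0(t)\le e^t$, it has these properties:

1. It is nonnegative, has unit integral, and is supported in $|x|\le c+c'$. Its derivatives are bounded uniformly in $Q$.
2. For $|\xi|\ge Q$ and every $j$, $|\hat w(\xi)|\le C_jQ^Ce^{-cQ}|\xi|^{-j}$.
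3. For $t>c'$, its integral outside $B_t$ is exponentially small in $Q$.
4. If $t+c'<c$, then $w\ge Q^{-C}e^{-Q(t+c')^2/c}$ on $B_t$.

**Lemma 4.** *For any ball of radius $r$ and any $\epsilon>0$, there is a space $\mathcal F$ of smooth functions compactly supported in the ball, of dimension at least $\gamma q^3$ with $\gamma>0$, such that for $f\in\mathcal F$, with Bloch sum $f^k$,*
$$\|f\|_{H^j}\le C_je^{\epsilon q}\|f\|,\qquad \ell_q(f^k)\le Ce^{-(r-\epsilon)q}\|f\|.$$

*Proof.* Take $c=r-2c'$ and $Q=(1-\kappa)q$. Let $\mathcal F$ consist of the functions $f=w\sum c_\nu e^{i\nu\cdot x}$, with $\nu\in(2\pi/t)\mathbb Z^3$ and $|\nu|\le\kappa q$. The exponentials are orthogonal on a cube of side $t$ about the center. Property 4 therefore gives $\sum|c_\nu|\le q^Ce^{q(t+c')^2/c}\|f\|$. Both bounds follow from properties 1 and 2 when $t$, $c'$ and $\kappa$ are small. ∎

## III. Results and Discussion

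Define
$$\sigma_1=\max_{\rho\le\delta\le\rho+\sigma_0}\frac{(\delta-\rho)(a-\delta)}{a+\delta}>0 .$$
When $\rho=0$ and $A\ge a$, we have $\sigma_0=a$ and $\sigma_1=(3-2\sqrt2)\,a$.

**Theorem 1.** *Assume (A). In each of the following cases there is, for every large $q$, a pseudization such that*
$$0\le E_n^q(k)-E_n(k)\le Ce^{-2\sigma q}\qquad\text{whenever }E_n(k)\le E_0. \tag{8}$$

*(a) For any $\sigma<\sigma_0$, it can be chosen so that (8) holds at all $k$, with $O(q^3/\log q)$ projectors per atom.*

*(b) For any $\sigma<\sigma_1$, it can be chosen norm-conserving, with (8) at all $k$ and $O(q^3/\log q)$ projectors per atom.*

*(c) If $\rho=0$, then for any $\sigma<\sigma_0$ and any finite set of $k$ points it can be chosen norm-conserving, with (8) on that set and one projector per atom for each state.*

*In (a) and (b), $K_R$ depends on $V$ only through its values in $B(R,a)$. In (c) it is built from the states concerned.*

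*Proof.* The lower bound in (8) is the min–max principle. It holds for every $n$ and excludes ghost states.

For the upper bound, suppose that $\psi_1,\dots,\psi_n$, the lowest eigenfunctions at $k$, have approximations in $\mathcal T\mathcal P_q(k)$ with $H^1$ error at most $\varepsilon$. A unit combination $\psi$ of them then has an approximation $\psi+e$, linear in $\psi$, with $\|e\|_{H^1}\le\sqrt n\,\varepsilon$. Completing the square in the coefficients of $\psi$ gives
$$\langle\psi+e,(H-E_n)(\psi+e)\rangle\le\sum_{i\le n}(E_n-E_i)|\langle\psi_i,e\rangle|^2+\langle e,(H-E_n)e\rangle\le C\varepsilon^2 .$$
Since $n$ is bounded, min–max gives $E_n^q-E_n\le C\varepsilon^2$. No gap or nondegeneracy is needed.

It therefore suffices to find $\mathcal T$, and a pseudo-wavefunction $\phi$ for each eigenfunction $\psi$, such that
$$\|\mathcal T\|_{H^1\to H^1}\le q^Ce^{\epsilon q},\qquad \ell_q(\phi)+\|\mathcal T\phi-\psi\|_{H^1}\le q^Ce^{-(\sigma-C\epsilon)q}, \tag{9}$$
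with $\epsilon$ arbitrarily small and $\sigma$ arbitrarily close to the stated limit. Indeed, we then apply $\mathcal T$ to the projection of $\phi$ on $\mathcal P_q(k)$. Each construction below is made at the nuclei of one cell and repeated with Bloch phases.

*(a)* Take the functions $\psi_i$ of Lemma 3 with $M$ large, and let $\mathcal L$ be the span of the $h\psi_i$. Apply Lemma 4 to $B_a$. Because $N=o(q^3)$, there is a subspace $F\subset\mathcal F$ of the same dimension as $\mathcal L$ that is orthogonal to all $\psi_i$ and $h\psi_i$.

Choose a linear bijection $W:\mathcal L\to F$ with $\|Wf\|=\|f\|_{H^1}$. With $\Pi_F$ the orthogonal projector on $F$, set
$$K=(W^{-1}-1)\Pi_F .$$
Its norm from $L^2$ to $H^1$ is at most $Ce^{\epsilon q}$.

Expand a Bloch eigenfunction by (7) at each nucleus, up to a fixed normalization constant. Put $\bar h=\sum c_i\,h\psi_i$ and
$$\phi=\psi+\sum_R(W\bar h_R-\bar h_R).$$
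Then $\Pi_F\phi=W\bar h+\Pi_Fe$, so $\mathcal T\phi=\psi+\sum_RK_Re_R$. The last term is negligible for large $M$, and so is $h\psi-\bar h=he$. By (1), (2) and Lemma 4,
$$\ell_q(\phi)\le q^C\big(e^{-\sigma q}+e^{-(a-\epsilon)q}e^{(b-\sigma)q}\big).$$
Since $b<a$, this proves (9).

*(b)* We first lower the norm with a multiplier and then restore it with functions from $\mathcal F$. Let $\delta$ attain the maximum in $\sigma_1$, and put
$$r=\frac{a-\delta}2,\qquad q_1=\frac{a-\delta}{a+\delta}\,q,\qquad q_2=q-q_1 .$$
These satisfy $(\delta-\rho)q_1=rq_2-\rho q_1=\sigma_1q$. Also $r>\sigma_1$.

Apply Lemma 2 with radius $\delta$ in place of $a$ and cutoff $q_1$. Outside the balls $B(R,\delta)$, it gives $\psi=f+O(e^{-(\delta-\rho-\epsilon)q_1})$ in $H^1$, where $f\in\mathcal P_{q_1}(k)$ and $\|f\|_{H^1}\le Ce^{(\rho+\epsilon)q_1}$.

Take a window with $Q=q_2$ and support radius slightly less than $r$, and set
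$$m=1-\sum_Rw*\mathbf 1_{B(R,\delta+r)}.$$
Then $0\le m\le1$, $m=0$ near $\overline{B_\delta}$, and $m=1$ near and beyond $|x|=a$ up to the next sphere. By property 2, $m$ is within $Ce^{-(r-\epsilon)q_2}$ in $C^1$ of a Fourier series with cutoff $q_2$. Multiplying the two approximations gives
$$\ell_q(m\psi)\le Ce^{-(\sigma_1-2\epsilon)q}. \tag{10}$$

Apply Lemma 4 to a ball of radius $r$ in the shell $\delta<|x|<a$. For the functions $\psi_i$ of Lemma 3, the matrix $\langle\psi_i,(1-m^2)\psi_j\rangle_{B_a}$ is positive semidefinite. Choose $f_i\in\mathcal F$ with this Gram matrix, orthogonal to all $m\psi_j$. The functions
$$\tilde\psi_i=m\psi_i+f_i$$
then have exactly the same overlaps in $B_a$ as the $\psi_i$.

It remains to map $\tilde\psi_i$ to $\psi_i$ by a unitary operator that is controlled in $H^1$. The difference $d_i=\tilde\psi_i-\psi_i$ has compact support in $B_a$. It equals $-\psi_i$ near $\overline{B_\delta}$ and is smooth elsewhere. Hence $\|(H_D+\mu)^jd_i\|\le C_je^{\epsilon q}$ for every $j$.

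Let $\Pi$ now project on the spectrum of $H_D+\mu$ below $e^{\epsilon q}$. Taking $j$ large gives $\|(1-\Pi)d_i\|_{H^1}\le e^{-Mq}$. The Gram matrices of the $\Pi\psi_i$ and the $\Pi\tilde\psi_i$ therefore differ by $O(Ne^{-Mq})$ in operator norm.

Now use polar decomposition and the inequality $\|\,|S|-|S'|\,\|\le\|S^*S-S'^*S'\|^{1/2}$. They give a unitary $U$ on a $2N$-dimensional subspace of $\operatorname{Ran}\Pi$ containing these vectors, such that
$$\|U\Pi\tilde\psi_i-\Pi\psi_i\|\le CN^{1/2}e^{-Mq/2}.$$
Extend $U$ by the identity and put $K=U-1$. Its norm from $L^2$ to $H^1_0$ is at most $Ce^{\epsilon q/2}$. Thus $\|U\tilde\psi_i-\psi_i\|_{H^1}\le q^Ce^{-(M-\epsilon)q/2}$.

For a Bloch eigenfunction take $\phi=m\psi+\sum_R\sum_ic_if_i$. In each sphere this equals $\sum c_i\tilde\psi_i+me$, so $\mathcal T\phi-\psi$ is negligible for large $M$. Equation (10) and Lemma 4 give (9).

*(c)* Let $\psi_1,\dots,\psi_N$ now be the eigenfunctions with $E\le E_0$ at the given inequivalent $k$ points. Their restrictions to any $B_\delta$ are linearly independent. To see this, apply polynomials in $H$ to a vanishing combination to separate the energies, and then use analyticity away from the nuclei.

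Choose $\delta$ and $\kappa$ so small that $(1-\kappa)(a-6\delta)>\sigma$. Take the window with $c=a-5\delta$, $c'=\delta$ and $Q=(1-\kappa)q$, and put
$$g=\sum_Rw*\mathbf 1_{B(R,3\delta)}.$$
Then $0\le g\le1$, and $g$ is supported inside the spheres. By property 3, $1-g\le Ce^{-\gamma q}$ on $B_\delta$ for some $\gamma>0$.

Choose $b$ so that $\epsilon=b-\sigma$ is smaller than $\gamma$ and $(1-\kappa)\delta$, and satisfies the last condition of Lemma 2. Let $P_i$ be given by that lemma, and let $P_i^-$ be its projection on $\mathcal P_{\kappa q}$. Define
$$\phi_i^0=P_i-gP_i^-=(1-g)P_i+g(P_i-P_i^-).$$
The first form, with (1), (2) and property 2, gives $\ell_q(\phi_i^0)\le q^Ce^{-\sigma q}$. The second form, with (1) and the last assertions of Lemma 2, gives $\phi_i^0-(1-g)\psi_i\to0$ in $L^2$.

In each sphere, it follows that
$$\Gamma_{ij}=\langle\psi_i,\psi_j\rangle_{B_a}-\langle\phi_i^0,\phi_j^0\rangle_{B_a}=\int_{B_a}\big[1-(1-g)^2\big]\bar\psi_i\psi_j+o(1).$$
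Since $g\to1$ on $B_\delta$, the matrix $\Gamma$ is bounded and uniformly positive definite.

Choose $f_i\in\mathcal F$ in $B_a$ with Gram matrix $\Gamma$, orthogonal to all $\psi_j$ and $\phi_j^0$. Add them to $\phi_i^0$ to obtain $\phi_i$. The $\phi_i$ have the all-electron overlaps in each sphere, and $\ell_q(\phi_i)\le q^Ce^{-(\sigma-\epsilon)q}$.

Let $\mathcal D\subset H_0^1(B_a)$ be the span of the $d_i=\phi_i-\psi_i$. Orthogonality gives $\|\sum c_id_i\|\ge\|\sum c_if_i\|\ge C^{-1}|c|$. Hence $\|d\|_{H^1}\le q^Ce^{\epsilon q}\|d\|$ on $\mathcal D$.

The functions $\phi_i$ and $\psi_i$ have equal overlaps and equal components orthogonal to $\mathcal D$. The map $\Pi_{\mathcal D}\phi_i\mapsto\Pi_{\mathcal D}\psi_i$ therefore extends to a unitary of $\mathcal D$. Extended by the identity, it maps $\phi_i$ exactly to $\psi_i$ and satisfies (9). ∎

In cases (a) and (b) the Fermi surface inherits the rate. Suppose that the Fermi level lies below $E_0$ and the zone integration is exact, and write $\varepsilon=Ce^{-2\sigma q}$. Counting states gives $E_F\le E_F^q\le E_F+\varepsilon$. A state can therefore receive the wrong occupation only if $|E_n(k)-E_F|\le\varepsilon$.

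We now turn to the opposite bound. Call the line through a nucleus $R$ along a primitive lattice vector of length $L$ a *free row* if it meets no spheres other than those centered at $R$ and its translates by that vector.

**Theorem 2.** *Let $V$ be real-analytic away from the nuclei. Suppose that $R$ lies on a free row and that $V+2Z/|x-R|$ is bounded near $R$, with $Z\neq0$. Let*
$$\sigma>\sigma_+=\frac L\pi\operatorname{artanh}\sin\frac{\pi a_R}{L}. \tag{11}$$

*(i) For no Bloch eigenfunction $\psi$ is the interstitial $L^2$ distance from $\psi$ to $\mathcal P_q(k)$ of order $O(e^{-\sigma q})$.*

*(ii) Consider any Rayleigh–Ritz method whose trial functions agree between the spheres with members of $\mathcal P_q(k)$, and whose trial spaces approximate the lowest $n$ eigenfunctions in $H^1$. If $E_n(k)$ is simple, its error is not $O(e^{-2\sigma q})$.*

*Proof.* Let $f\in\mathcal P_q(k)$. Take a ball $Y$, a complex vector $\zeta$, and a lattice direction $\hat n$ with period $L$. The function
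$$\mathcal N(t)=\|f(\cdot+\zeta+t\hat n)\|_{L^2(Y)}$$
is $L$-periodic. Its logarithm is subharmonic and at most $q|\operatorname{Im}t|+\text{const}$.

For $0<\alpha<L/2$, let $J$ be the set of real $t$ at distance at least $\alpha$ from $L\mathbb Z$. Define
$$\Phi(t)=\frac L\pi\log\big|\omega+\sqrt{\omega^2-1}\big|\ge0,\qquad \omega=\frac{\cos(\pi t/L)}{\cos(\pi\alpha/L)} .$$
This function is continuous, vanishes on $J$, is harmonic elsewhere, and equals $|\operatorname{Im}t|+O(1)$. The Phragmén–Lindelöf principle gives
$$\mathcal N(t)\le e^{q\Phi(t)}\sup_J\mathcal N. \tag{12}$$
The maximum of $\Phi$ on the real axis is $\Phi(0)=(L/\pi)\operatorname{artanh}\sin(\pi\alpha/L)$.

Suppose that (i) fails, with approximations $f_q$ for integer $q$. Apply (12) to $f_{q+1}-f_q$ along the free row, with $Y=B(R,\eta)$ and $\alpha=a_R+\eta$. For small $\eta$, the balls $Y+t\hat n$ with $t\in J$ are interstitial, and $\Phi(0)<\sigma$. So $f_{q+1}-f_q$ is $O(e^{-\gamma q})$, with $\gamma>0$, in $L^2$ of every ball of radius $\eta$ centered on the row.

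Next let $Y$ be a ball of radius $\eta/2$ centered on the row. Apply (12) successively along three independent lattice directions. Each time take $\alpha$ near $L/2$ and shift $J$ by $L/2$, so that $J$ consists of short intervals about the lattice points. Since $\Phi$ is continuous and vanishes on $J$, the bound $O(e^{-\gamma q/2})$ holds for all small complex translates of $Y$.

Thus $f_q$ converges to a function holomorphic near the row. The limit equals $\psi$ on an open interstitial set. It therefore equals $\psi$ on a tube about the row with the nuclei removed, since this set is connected. Hence $\psi$ is analytic at $R$.

Let $P_l\ne0$ be the leading homogeneous Taylor term of $\psi$ at $R$, and put $r=|x-R|$. The Schrödinger equation gives
$$\Delta\psi=-2ZP_l/r+O(r^l).$$
The left side is analytic, so $P_l/r$ must be a polynomial. This is impossible, because $r$ is not a rational function. Part (i) follows.

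For (ii) we use the standard argument of Ref. [20]. Write the normalized Ritz vector as $\phi=\beta\psi_n+e$, with $e\perp\psi_n$. Then
$$E_n^q-E_n=\langle e,(H-E_n)e\rangle\le C\|e\|_{H^1}^2.$$
For $i<n$ and any trial function $f$, Galerkin orthogonality gives
$$(E_i-E_n^q)\langle\psi_i,\phi\rangle=\langle\psi_i-f,(H-E_n^q)\phi\rangle .$$
The $H^{-1}$ norm of $(H-E_n^q)\phi$ is $O(\|e\|_{H^1})$. Letting $f$ approximate $\psi_i$ shows that the components of $e$ below $E_n$ are $o(\|e\|_{H^1})$. Since $E_n$ is simple, $E_n^q-E_n\ge C^{-1}\|e\|^2_{H^1}$. In particular $|\beta|\to1$, and (i) applies to $\phi/\beta$. ∎

Part (i) makes no assumption about the functions used inside the spheres. It covers norm-conserving, ultrasoft, PAW and (F)LAPW wavefunctions alike. Since
$$\sigma_+=a_R\big[1+\pi^2a_R^2/(6L^2)+\cdots\big],$$
we have $\sigma_+\to a$ for an atom in a growing cell. The exponent $a$ in Theorem 1(a) and (c) thus cannot be replaced by any larger number that depends on the radius alone.

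For YBa₂Cu₃O₇ we use the structure of Ref. [1]. As sphere radii we take the core radii listed there for the highest angular momentum of each atom: 2.49, 2.48, 2.06 and 1.45 bohr for Y, Ba, Cu and O. These spheres are disjoint. The closest contact is Cu1–O4, at 3.514 bohr against a radius sum of 3.51 bohr.

The $[110]$ line through the chain oxygen O1 has period $L=10.29$ bohr. It passes the Cu1 nuclei at 2.57 bohr and the other O1 rows at 5.14 bohr. All remaining nuclei are at least 3.51 bohr from its basal plane. It is therefore a free row, and (11) gives $\sigma_+<1.50$ bohr.

Consider any all-electron potential of this geometry that satisfies (A) with $\rho=0$ and $A\ge1.45$ bohr. For a simple band energy, the best exponent among the variational methods of Theorem 2 obeys
$$1.45\ \text{bohr}\le\sigma_{\rm opt}\le1.50\ \text{bohr}.$$
Every exponent below the lower value is reached over the whole zone by Theorem 1(a). It is also reached with exact norm conservation on any finite mesh, such as the 147 points of Ref. [1], by Theorem 1(c). Asymptotically, each further decimal digit costs an increase of $\sqrt{E_{\rm cut}}$ by less than $0.80\ \text{Ry}^{1/2}$. No method in this class can sustain a cost below $0.76\ \text{Ry}^{1/2}$.

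These results have the following limits.

- They concern a fixed nonrelativistic one-electron potential. We have not determined $\rho$ and $A$ for the self-consistent potential of YBa₂Cu₃O₇. Real-analyticity away from the nuclei already gives exponential convergence in (a) and (b), but possibly with smaller exponents.
- The constants are not evaluated, so we make no claim about the error at 72.25 Ry.
- The pseudization changes with the cutoff. In (a) and (b) the number of projectors grows, although more slowly than the number of plane waves. The conditioning of the overlap matrix in (a) is not controlled.
- We do not know whether the whole-zone norm-conserving exponent $\sigma_1$ can be raised to $\sigma_0$.

## IV. Summary

We have constructed local pseudizations whose plane-wave band energies converge exponentially in $\sqrt{E_{\rm cut}}$ to those of a full-potential crystal with Coulomb nuclei. The convergence is uniform in $k$, free of ghost states, and compatible with exact norm conservation. For sufficiently analytic potentials the exponent reaches the sphere radius, which is the best value that depends on the radius alone. For the geometry of YBa₂Cu₃O₇, this exponent is within 3.5% of an upper limit obeyed by every method with interstitial plane waves.

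## References

1. H. Kim and J. Ihm, arXiv:cond-mat/9409082.
2. N. Troullier and J. L. Martins, Phys. Rev. B **43**, 1993 (1991).
3. A. M. Rappe, K. M. Rabe, E. Kaxiras, and J. D. Joannopoulos, Phys. Rev. B **41**, 1227 (1990).
4. D. R. Hamann, Phys. Rev. B **88**, 085117 (2013).
5. D. Vanderbilt, Phys. Rev. B **41**, 7892 (1990).
6. P. E. Blöchl, Phys. Rev. B **50**, 17953 (1994).
7. K. Lejaeghere *et al.*, Science **351**, aad3000 (2016).
8. E. Cancès, R. Chakir, and Y. Maday, ESAIM: M2AN **46**, 341 (2012).
9. E. Cancès, G. Kemlin, and A. Levitt, arXiv:2206.04954.
10. X. Blanc, E. Cancès, and M.-S. Dupuy, arXiv:1711.06529; M.-S. Dupuy, arXiv:2002.00512.
11. H. Chen and R. Schneider, ESAIM: M2AN **49**, 755 (2015).
12. J. Užulis and A. Gulans, arXiv:2606.20116.
13. A. V. Ivanov *et al.*, arXiv:2408.03159.
14. J. Siciak, Trans. Amer. Math. Soc. **105**, 322 (1962).
15. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed. (North-Holland, 1990), Theorem 4.4.2.
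16. D. Huybrechs, SIAM J. Numer. Anal. **47**, 4326 (2010).
17. R. M. Lewitt, J. Opt. Soc. Am. A **7**, 1834 (1990).
18. E. Boström, A.-K. Tornberg, and L. af Klinteberg, arXiv:2602.16591.
19. M. Zerner, C. R. Acad. Sci. Paris A **272**, 1646 (1971); L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1990), Theorem 9.4.7.
20. I. Babuška and J. Osborn, in *Handbook of Numerical Analysis*, Vol. II (North-Holland, 1991), p. 641.
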